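\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\g}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\sV}{\mathtt V}
\newcommand{\sK}{\mathsf K}
\newcommand{\sL}{\mathsf L}
\newcommand{\1}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
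\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Spec}{Spec}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{From pairs of standard subspaces to Euler elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Euler Element Theorem of Morinelli and Neeb concerns a standard subspace
whose modular group is generated by a Lie algebra element $h$ in a unitary
representation $U$ of a Lie group $G$. If its translates by a whole identity
neighborhood have a cyclic intersection, then $h$ is an Euler element or central.

We remove the neighborhood. Consider any family of standard subspaces, for
instance two, with modular groups in $U(G)$ and with cyclic intersection. We
prove that their generators are Euler elements or central in the Lie algebra
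they generate, and that the modular conjugations implement the Euler
involutions, provided that the positive cone of $U$ is trivial or that the
symplectic complements also have a cyclic intersection. Without this proviso
the statement fails in every non-trivial irreducible positive energy
representation of a simple Lie group. With no condition on the positive cone,
we show that the original theorem needs only pairwise intersections, along
finitely many sequences converging to the identity.
\end{abstract}

\tableofcontents

\section{Introduction}

In Algebraic Quantum Field Theory (AQFT), the Bisognano--Wichmann property
identifies the modular group of a wedge region with a one-parameter group of
symmetries. Morinelli and Neeb found that, under a regularity condition,
this forces a $3$-grading on the Lie algebra of the symmetry group
\cite{MN24}. We show that two overlapping wedges already produce
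such a grading.

\smallskip\noindent\textit{Algebraic setting}:
An element $h$ of a finite-dimensional real Lie algebra $\g$ is an
\textit{Euler element} if $(\ad h)^3=\ad h\ne0$. In this case
$\tau_h:=e^{\pi i\ad h}$ is an involution of $\g$.

\smallskip\noindent\textit{Modular setting}:
Let $(U,\cH)$ be a unitary representation, with discrete kernel, of a connected
Lie group $G$ with Lie algebra $\g$. We say that a standard subspace
$\sV\subseteq\cH$ has the \textit{generator} $h\in\g$ if
$\Delta_\sV=e^{2\pi i\,\partial U(h)}$. The Euler Element Theorem
\cite[Thm.~3.1]{MN24} assumes that
\begin{equation}\label{eq:reg}
\bigcap_{g\in N}U(g)\sV\quad\text{is cyclic for some $e$-neighborhood }N\subseteq G.
\end{equation}
It concludes that $h$ is an Euler element or central, and that
\begin{equation}\label{eq:J}
J_\sV U(\exp x)J_\sV=U(\exp\tau_h(x))\quad\text{for}\quad x\in\g.
\end{equation}
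It extends results of Borchers and Buchholz \cite{BB99} and of Strich
\cite{Str08}. The later papers \cite{BN25,Ne25,MNO26} apply the theorem and
study when \eqref{eq:reg} holds. We know of no earlier weakening of
\eqref{eq:reg}. Our results answer three questions.

\smallskip\noindent\textit{Question 1. Can the neighborhood be replaced by an
arbitrary family, such as a pair?}

Let $(\sV_j)$ be standard subspaces with generators $h_j$, and let $\fl$ be the
Lie algebra generated by the $h_j$. Suppose that $\bigcap_j\sV_j$ is cyclic,
and that either $\bigcap_j\sV_j'$ is cyclic as well or the positive cone $C_U$
meets $\fl$ trivially. Our main result, Theorem~\ref{thm:global}, gives the
full conclusion of the Euler Element Theorem on $\fl$, for every $\sV_j$. The
subspaces need not be close to each other, nor lie in one $G$-orbit. For two
subspaces we obtain the Dolan--Grady relations (\cite{DG82})
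\begin{equation}\label{eq:DG}
[h_1,[h_1,[h_1,h_2]]]=[h_1,h_2],\qquad [h_2,[h_2,[h_2,h_1]]]=[h_2,h_1].
\end{equation}
If $\g$ is simple and not hermitian, the condition on $C_U$ holds automatically.

\smallskip\noindent\textit{Question 2. What suffices if nothing is assumed
about $C_U$ or the complements?}

Let $R(\sV)$ be the set of all $g\in G$ for which $\sV\cap U(g)\sV$ is cyclic.
By Theorem~\ref{thm:pair}, condition \eqref{eq:reg} can be replaced by the
requirement that the tangent cone of $R(\sV)$ at $e$ spans $\g$. No common
vector of three translates is required. Since \eqref{eq:reg} implies
$N\subseteq R(\sV)$, this contains the Euler Element Theorem. For the
conclusion on $\ad h$, a single generic tangent direction is enough.

\smallskip\noindent\textit{Question 3. Is the additional assumption in the
answer to Question 1 necessary?}

One would like to assume only that $\sV_1\cap\sV_2$ is cyclic. This is
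impossible in general. For a non-trivial irreducible representation of a simple
Lie group, it is possible if and only if $C_U=\{0\}$
(Theorem~\ref{thm:sharp}). In Example~\ref{ex:engel} the conclusion fails even
for $\sV_2=U(g)\sV_1$, with $g$ in an open set accumulating at $e$.

\smallskip
Half-sided modular inclusions and modular intersections \cite{Wi93,Wi97} are
the classical cases in which two modular groups lead to Euler elements. There
the Lie group is constructed from a one-sided invariance. Here the Lie group is
given and no invariance is assumed.

The proof in \cite{MN24} moves a vector within $\sV$ along one-parameter
groups, which our hypotheses do not permit. We use the geodesics of the
symmetric space $G\backslash G_\C$ instead, and we borrow several ideas. The
continuation argument is modeled on Birkhoff's curve shortening and on the
Hadamard--Cartan Theorem as proved in \cite{AB90}. Interior points are produced
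by analytic discs, following Bishop and Tumanov \cite{Bi65,Tu88}. The spectral
bound in Lemma~\ref{lem:P} is a variant of \cite[Thm.~7.8]{BN24}, and is related
to crown domains \cite{KS04}. Part~1 of the proof of Theorem~\ref{thm:pair}
adapts the argument of \cite{BB99,MN24}.

Section~\ref{sec:prel} collects tools, and Section~\ref{sec:geo} contains the
continuation argument. Sections~\ref{sec:global}, \ref{sec:pair} and
\ref{sec:sharp} treat the three questions in turn. The appendix deals with
analytic vectors.

\medskip\noindent\textbf{Notation}
\begin{itemize}
\item $\cS_b=\{z\in\C:0<\Im z<b\}$. Scalar products are antilinear in the first argument.
\item $\partial U(x)$ is the skew-adjoint generator of $U(\exp tx)$, and
$E(x):=e^{i\partial U(x)}$. Products of unbounded operators have their natural domains.
\item $C_U=\{x\in\g:-i\partial U(x)\ge0\}=\{x\in\g:E(x)\le\1\}$. This cone is
closed, convex and invariant. The kernel of $U$ is discrete if and only if
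$C_U\cap-C_U=\{0\}$.
\item $\g_k(h)=\ker(\ad h-k\1)$ and $\g_\Z(h)=\bigoplus_{k\in\Z}\g_k(h)$. For
$x\in\g_\Z(h)$, its component in $\g_k(h)$ is $p_k(x)$.
\end{itemize}

\section{Preliminaries}\label{sec:prel}

We collect facts on the operators $E(x)$ and extend $U$ locally to the
complexified group. Our results are unaffected by passing to the universal
cover, so in all proofs we assume that $G$ is simply connected.

\subsection{Standard subspaces}

A closed real subspace $\sV\subseteq\cH$ is \textit{cyclic} if
$\overline{\sV+i\sV}=\cH$, \textit{separating} if $\sV\cap i\sV=\{0\}$, and
\textit{standard} if it is both. It is separating if and only if its symplectic
complement $\sV'$ is cyclic. Standard subspaces correspond bijectively to pairs
consisting of a unitary group $(\Delta^{it})$ and a conjugation $J$ commuting
with it, via $\sV=\operatorname{Fix}(J\Delta^{1/2})$. The complement $\sV'$
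corresponds to $(\Delta^{-1},J)$; see \cite[\S2.2]{MN24} and \cite{Ne25}.
If $\sV$ has the generator $h$, then
\begin{equation}\label{eq:V}
\sV+i\sV=\cD(E(\pi h))\quad\text{and}\quad
\sV=\{\xi\in\cD(E(\pi h)):E(\pi h)\xi=J_\sV\xi\}.
\end{equation}

For any $h\in\g$, the complex conjugate of $\tau_h\in\operatorname{Aut}(\g_\C)$
is $\tau_h^{-1}$. Hence, for $x\in\g$,
\begin{equation}\label{eq:gZ}
\tau_h(x)\in\g\iff e^{2\pi i\ad h}x=x\iff x\in\g_\Z(h).
\end{equation}
By the Trotter product formula and the commutator formula,
\[\g(\sV):=\{x\in\g_\Z(h):J_\sV U(\exp tx)J_\sV=U(\exp t\tau_h(x))\text{ for all }t\in\R\}\]
is a Lie subalgebra. It contains $h$.

\subsection{One-parameter groups at imaginary time}

We have $U(g)E(x)U(g)^{-1}=E(\Ad(g)x)$ and $E(x)^{-1}=E(-x)$. By spectral
theory, $\xi\in\cD(E(x))$ if and only if $t\mapsto U(\exp tx)\xi$ has a bounded
continuous extension to $\overline{\cS_1}$ that is holomorphic on $\cS_1$. Its
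value at $is$ is $E(sx)\xi$, and
\begin{equation}\label{eq:max}
\|E(sx)\xi\|\le\max(\|\xi\|,\|E(x)\xi\|)\quad\text{for}\quad0\le s\le1.
\end{equation}
We also use the classical fact (\cite[Ch.~III]{Ko88}) that a bounded continuous
function $F$ on $\overline{\cS_b}$, holomorphic on $\cS_b$, satisfies
\begin{equation}\label{eq:jensen}
\int_\R\frac{\log|F(t)|}{\cosh(\pi t/b)}\,dt=-\infty\quad\Longrightarrow\quad F=0.
\end{equation}

\begin{lem}\label{lem:closed}
Suppose that $x_n\to x$ in $\g$, that $\xi_n\in\cD(E(x_n))$ converges weakly to
$\xi$, and that $\|E(x_n)\xi_n\|\le C$. Then $\xi\in\cD(E(x))$ and
$E(x_n)\xi_n\to E(x)\xi$ weakly. In particular $\|E(x)\xi\|\le C$.
\end{lem}

\begin{proof}
Put $X_n=i\partial U(x_n)$ and $X=i\partial U(x)$. Fourier inversion shows that
$f(X_n)\to f(X)$ strongly for $f\in C_c^\infty(\R,\R)$. So each weak limit
point $\eta$ of $E(x_n)\xi_n$ satisfies $f(X)\eta=(f\cdot\exp)(X)\xi$ for all
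such $f$. This means that $\xi\in\cD(e^X)$ and $\eta=e^X\xi$.
\end{proof}

\begin{lem}\label{lem:P}
Let $x\in\g$, and let $\kappa$ be a real part of maximal modulus of an
eigenvalue of $\ad x$. If $\kappa\ne0$, there exist an $\ad$-nilpotent element
$0\ne y\in\g$ and a selfadjoint operator $P\ge0$ such that:
\begin{itemize}
\item[\rm(a)] $U(\exp tx)PU(\exp tx)^{-1}=e^{\kappa t}P$, and $U(\exp\R y)$ fixes $\ker P$ pointwise.
\item[\rm(b)] If $|\kappa|\ge\pi$, and $\xi\in\cD(E(x))$ lies in $\cD(E(u))$
for all $u$ near $0$, then $\xi\in\ker P$.
\end{itemize}
\end{lem}

\begin{proof}
Let $y+iy'$, $y\ne0$, be an eigenvector for an eigenvalue with real part
$\kappa$. As $2\kappa$ is not an eigenvalue, the $\ad$-nilpotent elements
$y\pm iy'$ commute. So $y$ is $\ad$-nilpotent, and $Y=i\partial U(y)$ and
$Y'=i\partial U(y')$ commute strongly. The map $e^{t\ad x}$ rotates the pair
$(y,y')$ and multiplies it by $e^{\kappa t}$. Hence $P:=(Y^2+Y'^2)^{1/2}$
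satisfies (a).

In (b), $P\le|Y|+|Y'|$ implies $\xi\in\cD(e^{\delta P})$ for some $\delta>0$.
For $r>0$ and $Q=1_{[r,\infty)}(P)$, we obtain from (a) that
\[\|QU(\exp tx)\xi\|\le\exp(-\delta re^{\kappa t})\,\|e^{\delta P}\xi\|.\]
By \eqref{eq:jensen} with $b=1$, all functions
$t\mapsto\la\psi,QU(\exp tx)\xi\ra$ vanish. So $Q\xi=0$ for all $r>0$.
\end{proof}

\subsection{Local complexification}

Let $G_\C$ be the simply connected group with Lie algebra $\g_\C$, and put
$q^*=\overline q^{\,-1}$ for $q\in G_\C$. The canonical map $\iota:G\to G_\C$
is a covering onto the identity component of the group of real points, which is
closed. For $(g,x)\in G\times\g$ we put
\[\Pi(g,x):=\iota(g)\exp(ix)\quad\text{and}\quad U(g,x):=U(g)E(x).\]
Then $\Pi(g,x)^*\Pi(g,x)=\exp(2ix)$. The differential of $\Pi$ at $(g,x)$ is
invertible if and only if $\sin(\ad x)/\ad x$ is. So $\Pi$ is a local
diffeomorphism on $G\times\Lambda$, where
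\[\Lambda:=\{x\in\g:|\Re\lambda|<\pi\text{ for all }\lambda\in\Spec(\ad x)\}.\]

We call elements of $G$, $G_\C$ or $\g_\C$ \textit{small} if they lie in a
sufficiently small neighborhood of the neutral element. These neighborhoods
depend only on $U$ and will be shrunk finitely many times. We omit $\iota$ on
small elements. A small $q\in G_\C$ has a unique decomposition $q=g\exp(ix)$
with $g$ and $x$ small, and we put $U(q):=U(g)E(x)$. This closed operator
satisfies $U(q)^*=U(q^*)$ and $U(q)^{-1}=U(q^{-1})$.

\begin{prop}\label{prop:local}
There is a dense subspace $\cA\subseteq\cH$ such that, for small
$p,q\in G_\C$ and small $x\in\g$:
\begin{itemize}
\item[\rm(a)] $\cA\subseteq\cD(U(p)U(q))$, and $q\mapsto U(q)\psi$ is bounded
and holomorphic for each $\psi\in\cA$.
\item[\rm(b)] $\cA$ is a core for $E(x)$.
\item[\rm(c)] $U(p)U(q)\subseteq U(pq)$.
\end{itemize}
\end{prop}

Appendix~\ref{app} derives this from Nelson's Theorem.

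\section{Analytic continuation along broken geodesics}\label{sec:geo}

The geodesics of $\iota(G)\backslash G_\C$ are the curves
$s\mapsto\iota(G)\exp(isx)q$. Applying $E(x)$ to a vector amounts to continuing
its orbit map along such a segment. The goal of this section is
Proposition~\ref{prop:limit}, which replaces a broken geodesic by a single
segment when $C_U=\{0\}$.

\subsection{Midpoints and long segments}

For small $y,u,u'\in\g$, put $a=\exp(iu)\exp(-iy)$ and $b=\exp(iu')\exp(iy)$.
We define small elements $g,g'\in G$ and $w,\mu\in\g$ by
\begin{equation}\label{eq:mid}
ba^{-1}=g\exp(2iw),\qquad\exp(iw)a=g'\exp(i\mu).
\end{equation}
Then $\mu=\mu(y;u,u')$ is smooth and $\mu(y;0,0)=0$.

\begin{lem}\label{lem:mid}
{\rm(a)} The differential of $\mu(y;\cdot,\cdot)$ at $(0,0)$ is
$(u,u')\mapsto(2\cos\ad y)^{-1}(u+u')$.

{\rm(b)} If $\alpha=E(u)E(-y)\xi$ and $\beta=E(u')E(y)\xi$ are defined, then so
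is $E(\mu)\xi$, and $\|E(\mu)\xi\|\le\max(\|\alpha\|,\|\beta\|)$.
\end{lem}

\begin{proof}
(a) We have $\exp(2i\mu)=a^*\exp(2iw)a$ and $b^*b=a^*\exp(4iw)a$, so that
$\exp(2i\mu)(a^*a)^{-1}\exp(2i\mu)=b^*b$. This reads
\[\exp(2ie^{-i\ad y}\mu)\exp(-2iu)\exp(2ie^{i\ad y}\mu)=\exp(2iu'),\]
and differentiation gives (a).

(b) Proposition~\ref{prop:local}(c) yields $\alpha=U(a)\xi$ and
$\beta=U(b)U(a^{-1})\alpha=U(g)E(2w)\alpha$. It also yields
$E(w)\alpha=U(g')E(\mu)\xi$. Now apply \eqref{eq:max}.
\end{proof}

\begin{prop}\label{prop:long}{\rm(Stability of long segments)}
Let $x_0\in\Lambda$. On a neighborhood of $(x_0,0)$ in $\g\times\g$ there is a
continuous map $m$ into $G\times\Lambda$ with
\[m(x,0)=(e,x),\quad\Pi(m(x,u))=\exp(iu)\exp(ix),\quad E(u)E(x)\subseteq U(m(x,u)).\]
\end{prop}

\begin{proof}
Fix $n\ge3$ such that $y=x/n$ is small for $x$ near $x_0$. For
$\mathbf u=(u_1,\dots,u_{n-1})\in\g^{n-1}$ near $0$, put $u_0=0$, $u_n=u$ and
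\[M_{x,u}(\mathbf u):=\big(\mu(y;u_{j-1},u_{j+1})\big)_{1\le j\le n-1}.\]
We have $M_{x,0}(0)=0$. By Lemma~\ref{lem:mid}(a), the differential of
$M_{x_0,0}$ at $0$ has the eigenvalues
\[\frac{\cos(l\pi/n)}{\cos(\lambda/n)},\qquad1\le l\le n-1,\quad\lambda\in\Spec(\ad x_0).\]
They lie in the open unit disc, because
$|\cos(\lambda/n)|\ge\cos(\Re\lambda/n)>\cos(\pi/n)$. So, for a suitable norm
and all $(x,u)$ near $(x_0,0)$, the maps $M_{x,u}$ are uniform strict
contractions of one closed ball around $0$ into itself. The fixed point
$\mathbf u(x,u)=\lim_kM_{x,u}^k(0)$ is continuous in $(x,u)$ and vanishes for $u=0$.

Let $\xi\in\cD(E(u)E(x))$ and $\xi_j=E(jy)\xi$. Let $C$ be the maximum of
$\|\xi_0\|$, $\|\xi_n\|$ and $\|E(u)\xi_n\|$. Consider the tuples in our ball
for which $\xi_j\in\cD(E(u_j))$ and $\|E(u_j)\xi_j\|\le C$ for all $j$. This
set contains $0$ by \eqref{eq:max}, is invariant under $M_{x,u}$ by
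Lemma~\ref{lem:mid}(b), and is closed by Lemma~\ref{lem:closed}. So it contains
the fixed point. For this tuple, put $\eta_j=E(u_j)\xi_j$ and decompose
\[d_j:=\exp(iu_j)\exp(iy)\exp(-iu_{j-1})=g_j\exp(iw_j),\qquad1\le j\le n.\]
Then $\eta_j=U(d_j)\eta_{j-1}$ by Proposition~\ref{prop:local}(c).

In the notation of \eqref{eq:mid}, the equation $u_j=\mu(y;u_{j-1},u_{j+1})$
gives $d_j=g'^{-1}\exp(iw)$ and $d_{j+1}=g\exp(iw)g'$. Hence
$w_{j+1}=\Ad(g_j)w_j$. For $m(x,u):=(g_n\cdots g_1,nw_1)$ we therefore have
\[\Pi(m(x,u))=d_n\cdots d_1=\exp(iu)\exp(ix)\]
and
\[E(u)E(x)\xi=\eta_n=U(d_n)\cdots U(d_1)\xi=U(m(x,u))\xi.\]
The map $m$ is continuous and independent of $\xi$, and $m(x,0)=(e,x)$. As
$\Lambda$ is open, its values near $(x_0,0)$ lie in $G\times\Lambda$.
\end{proof}

\subsection{Interior points}

\begin{defn}
Fix a real Hilbert space $\sK$. For a real linear contraction
$\phi:\sK\to\cH$, let
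\[S(\phi):=\{x\in\g:\phi(\sK)\subseteq\cD(E(x)),\ \|E(x)\phi\|\le1\}.\]
This set is closed by Lemma~\ref{lem:closed}, and star-shaped with respect to
$0$ by \eqref{eq:max}. We call $\phi$ \textit{cyclic} if the complex span of
$\phi(\sK)$ is dense, \textit{analytic} if $S(\phi)$ is a $0$-neighborhood, and
\textit{tame} if $S(\phi)$ is a compact subset of $\Lambda$.
\end{defn}

\begin{lem}\label{lem:int}
{\rm(a)} If $S(\phi)$ generates the Lie algebra $\g$, there is an
$a\in S(\phi)$ such that $E(a/n)\phi$ is analytic for all large $n$.

{\rm(b)} If $\phi$ is analytic and $x\in S(\phi)$, then $E(x-x/n)\phi$ is
analytic for all large $n$.
\end{lem}

\begin{proof}
(a) For small $z\in\g_\C$, write $\exp z=g\exp(i\nu(z))$. From
$\exp(2i\nu(z))=\exp(-\overline z)\exp z$ we get
$\nu(x+iy)=y-\frac12[x,y]+O(\|x+iy\|^3)$.

Let $W$ be the Banach space of maps $\T\to\g$ with absolutely convergent
Fourier series, and write $\int$ for the mean over $\T$. Let $H$ be the Hilbert
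transform, a bounded operator on $W$. We normalize it so that $z_b=Hb+ib$
extends holomorphically to the unit disc with $z_b(0)=i\int b$. The map
$b\mapsto\nu\circ z_b$ is real analytic near $0\in W$, and its differential at
$0$ is the identity. Let $u\mapsto b(u)$ be its local inverse. Then
\begin{equation}\label{eq:bary}
\beta(u):=\int b(u)=\int u+\frac12\int[Hu,u]+O(\|u\|^3).
\end{equation}

We claim that $u(\T)\subseteq S(\phi)$ implies $\beta(u)\in S(\phi)$, for $u$
near $0$. For $\psi\in\cA$ and $\xi\in\sK$, the function
\[\zeta\mapsto\big\la U\big((\exp z_{b(u)}(\zeta))^*\big)\psi,\phi\xi\big\ra\]
is continuous on the closed disc and holomorphic inside. On $\T$ it is bounded
by $\|\psi\|\,\|E(u(\zeta))\phi\xi\|\le\|\psi\|\|\xi\|$. Evaluation at $0$ gives
$|\la E(\beta(u))\psi,\phi\xi\ra|\le\|\psi\|\|\xi\|$. Since $\cA$ is a core,
the claim follows.

Let $\fm$ be the linear span of $S(\phi)$, and let $x,y\in S(\phi)$. Choose
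non-zero smooth functions $\chi_1,\chi_2:\T=\R/2\pi\Z\to[0,1]$ supported in
$(0,1)$ and $(2,3)$, respectively. Then $\beta(s\chi_1x+t\chi_2y)\in\fm$ for
$s,t\ge0$ near $0$. As $H$ is skew-symmetric, \eqref{eq:bary} shows that the
mixed second derivative at $(0,0)$ is $(\int\chi_2H\chi_1)[x,y]$. The
coefficient is non-zero, because the kernel $\cot((\theta-\theta')/2)$ has
constant sign on $(2,3)\times(0,1)$. So $[x,y]\in\fm$. Thus $\fm$ is a
subalgebra, and $\fm=\g$.

Now choose a basis $x_1,\dots,x_d$ of $\g$ in $S(\phi)$, and non-zero smooth
functions $\chi_l:\T\to[0,1]$ with disjoint supports. The map
$s\mapsto\beta(\sum_ls_l\chi_lx_l)$ is a local diffeomorphism at $0\in\R^d$. It
maps a cube $(0,\eps)^d$ into $S(\phi)$. So $S(\phi)$ has an interior point
$a$, and all $a/n$ are interior points as well. For large $n$ and $u\in\g$ near
$0$, we have $\exp(iu)\exp(ia/n)=g\exp(ix')$ with $x'\in S(\phi)$. The
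inclusion $U(g)E(x')E(-a/n)\subseteq E(u)$ shows that $u\in S(E(a/n)\phi)$.

(b) Let $y=x/n$ be small and $\phi_j=E(jy)\phi$. Suppose that $1\le j\le n-1$
and that $\phi_{j-1}$ is analytic. By Lemma~\ref{lem:mid},
$\mu(y;u,0)\in S(\phi_j)$ for $u$ near $0$, and these points fill a
$0$-neighborhood. By induction, $\phi_{n-1}$ is analytic.
\end{proof}

The next lemma is the only point in this section where the positive cone enters.

\begin{lem}\label{lem:tame}
Suppose that $C_U=\{0\}$ and that the analytic contractions $\phi_n$ converge
pointwise to a cyclic contraction $\phi$. Then, for all large $n$, the
$\phi_n$ are tame and the sets $S(\phi_n)$ lie in one bounded set.
\end{lem}

\begin{proof}
Suppose that, along a subsequence, $x_n\in S(\phi_n)$, $\|x_n\|\to\infty$ and
$x_n/\|x_n\|\to x$. Star-shapedness and Lemma~\ref{lem:closed} give
$tx\in S(\phi)$ for all $t\ge0$. So $\phi(\sK)$ lies in the spectral subspace
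on which $E(x)\le\1$. By cyclicity $x\in C_U$, a contradiction.

Suppose next that $S(\phi_n)\not\subseteq\Lambda$ for infinitely many $n$. For
these $n$, Lemma~\ref{lem:P} provides unit vectors $y_n\in\g$ with
$U(\exp ty_n)\phi_n=\phi_n$ for all $t$. A limit point $y$ satisfies
$U(\exp ty)\phi=\phi$. So $\partial U(y)=0$ and $y\in C_U$, again a contradiction.
\end{proof}

\subsection{Straightening}

For contractions $\phi,\phi'$ and $c\in G_\C$, we write
$\phi\xrightarrow{c}\phi'$ if there is a finite chain
\[\phi=\phi^0,\dots,\phi^r=\phi'\quad\text{with}\quad
\phi^l=U(g_l,x_l)\phi^{l-1},\quad x_l\in S(\phi^{l-1}),\]
and $c=\Pi(g_r,x_r)\cdots\Pi(g_1,x_1)$. Chains can be concatenated. They can
also be reversed, which replaces $c$ by $c^{-1}$.

\begin{lem}\label{lem:straight}
If $\phi$ is tame and $\phi\xrightarrow{c}\phi'$, then $\phi'=U(g,x)\phi$ and
$c=\Pi(g,x)$ for some $g\in G$ and $x\in S(\phi)$.
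\end{lem}

\begin{proof}
By induction and covariance, it suffices to consider $\phi'=E(y)\phi_1$, where
$\phi_1=E(x_0)\phi$, $x_0\in S(\phi)$ and $y\in S(\phi_1)$. Put
$c(s)=\exp(isy)\exp(ix_0)$ for $0\le s\le1$. Let
$\gamma(s)=(g(s),x(s))$, $s\in I$, be the maximal $\Pi$-lift of this path to
$G\times\Lambda$ with $\gamma(0)=(e,x_0)$. The interval $I$ is open in $[0,1]$.

Fix $s_0\in I$. For $s,s'\in I$ near $s_0$, put $u=(s'-s)\Ad(g(s))^{-1}y$. Take
$m$ from Proposition~\ref{prop:long} at $x(s_0)$. The point $g(s)\,m(x(s),u)$
is close to $\gamma(s_0)$ and lies over $c(s')$, so it equals $\gamma(s')$. Hence
\[E((s'-s)y)\,U(\gamma(s))\subseteq U(\gamma(s')).\]
The set of $s\in I$ with $E(sy)\phi_1=U(\gamma(s))\phi$ is therefore open and
closed. It contains $0$, so it equals $I$. In particular $x(s)\in S(\phi)$ for
all $s\in I$.

It remains to show that $I=[0,1]$. By tameness, there are $s_n\in I$ with
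$s_n\to s^*:=\sup I$ and $x(s_n)\to x^*\in\Lambda$. Then
$\iota(g(s_n))=c(s_n)\exp(-ix(s_n))$ converges in $\iota(G)$. So there are
$z_n\in\ker\iota$ for which $z_n\gamma(s_n)$ converges to a point of
$G\times\Lambda$ over $c(s^*)$. A local inverse of $\Pi$ at this point,
translated by $z_n^{-1}$ for one large $n$, extends $\gamma$ to a neighborhood
of $s^*$ in $[0,1]$. By maximality $I=[0,1]$.
\end{proof}

\begin{prop}\label{prop:limit}
Suppose that $C_U=\{0\}$. Let $\phi_0$ be a cyclic contraction for which
$S(\phi_0)$ generates $\g$. Let $\phi$ be a cyclic contraction joined to
$\phi_0$ by a chain, and let $\phi\xrightarrow{c}\phi'$. Then there exist
$g\in G$, $x\in\overline\Lambda$ and a contraction $Z\in B(\cH)$ such that
\[c=\Pi(g,x),\qquad E(x)\phi=Z\phi',\qquad
ZU(\exp y)=U(\exp\Ad(g)^{-1}y)Z\quad\text{for }y\in\g.\]
If this $x$ is $0$, then $\phi'=U(g')\phi$ for some $g'\in G$ with $\iota(g')=c$.
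\end{prop}

\begin{proof}
By Lemmas~\ref{lem:int}(a) and \ref{lem:tame}, $\phi_0$ is joined to a tame
analytic contraction $\phi_1$. Lemma~\ref{lem:straight} gives
$\phi=U(g_1,x_1)\phi_1$. Put $a=-\Ad(g_1)x_1\in S(\phi)$. By
Lemma~\ref{lem:int}(b), $E(a/n)\phi=U(g_1)E(x_1-x_1/n)\phi_1$ is analytic for
large $n$. These contractions converge pointwise to $\phi$. So
Lemmas~\ref{lem:tame} and \ref{lem:straight} provide, for large $n$, elements
$g_n\in G$ and a bounded sequence $x_n\in\Lambda$ with
\begin{equation}\label{eq:approx}
\phi'=U(g_n)E(x_n)E(a/n)\phi,\qquad c=\iota(g_n)\exp(ix_n)\exp(ia/n).
\end{equation}
Passing to a subsequence, we may assume that $x_n\to x\in\overline\Lambda$.
Then $\iota(g_n)\to c\exp(-ix)=\iota(g)$ for some $g\in G$, and
$\Ad(g_n)\to\Ad(g)$. Let $Z$ be a weak operator cluster point of
$U(g_n)^{-1}$. Lemma~\ref{lem:closed} gives $Z\phi'=E(x)\phi$. The commutation
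relation is the limit of
$U(g_n)^{-1}U(\exp y)=U(\exp\Ad(g_n)^{-1}y)U(g_n)^{-1}$.

If $x=0$, then $\exp(ix_n)\exp(ia/n)=\iota(g_n^{-1}g)$ is small and real for
large $n$. So it equals a small $g_n'\in G$, and
$E(x_n)E(a/n)\subseteq U(g_n')$. By \eqref{eq:approx} we can take $g'=g_ng_n'$.
\end{proof}

\section{Overlapping subspaces have Euler generators}\label{sec:global}

We now prove the main theorem and apply it to pairs of wedges and to von
Neumann algebras.

\subsection{The Global Euler Element Theorem}

\begin{thm}\label{thm:global}{\rm(Global Euler Element Theorem)}
Let $(U,\cH)$ be a unitary representation, with discrete kernel, of a connected
finite-dimensional Lie group $G$. Let $(\sV_j)_{j\in I}$ be any family of
standard subspaces, with generators $h_j\in\g$ and modular conjugations $J_j$.
Let $\fl$ be the Lie algebra generated by the $h_j$. Suppose that
$\bigcap_j\sV_j$ is cyclic and that at least one of the following holds:
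\begin{itemize}
\item[\rm(P)] $C_U\cap\fl=\{0\}$.
\item[\rm(C)] $\bigcap_j\sV_j'$ is cyclic.
\end{itemize}
Then, for all $j,k\in I$:
\begin{itemize}
\item[\rm(a)] $h_j$ is an Euler element of $\fl$ or central in $\fl$.
\item[\rm(b)] $J_jU(\exp x)J_j=U(\exp\tau_{h_j}(x))$ for $x\in\fl$.
\item[\rm(c)] $J_kJ_j\in U(\la\exp\fl\ra)$.
\end{itemize}
\end{thm}

\begin{proof}
We may assume that $\g=\fl$. If (C) holds, consider $U\oplus\overline U$ on
$\cH\oplus\overline\cH$, where $\overline\cH$ carries the opposite complex
structure. The standard subspace $\sV_j\oplus\sV_j'$ has the generator $h_j$
and the conjugation $J_j\oplus J_j$. The intersection of these subspaces is
cyclic, and the positive cone is $C_U\cap-C_U=\{0\}$. So it suffices to treat
the case $C_U=\{0\}$.

Let $\sK=\bigcap_j\sV_j$, and let $\phi_0:\sK\to\cH$ be the inclusion. By
\eqref{eq:V}, $E(\pi h_j)\phi_0=J_j\phi_0$. Hence $\pi h_j\in S(\phi_0)$, the
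set $S(\phi_0)$ generates $\g$, and the contractions $J_j\phi_0$ are cyclic and
joined to $\phi_0$.

\smallskip\noindent\textbf{Part 1: The modular conjugations.}
Apply Proposition~\ref{prop:limit} with
\[\phi=J_j\phi_0,\qquad\phi'=J_k\phi_0,\qquad c=\exp(\pi ih_k)\exp(-\pi ih_j).\]
The closed operator $E(x)$ agrees with the contraction $ZJ_kJ_j$ on the dense
complex span of $J_j\sK$. So $E(x)\le\1$, and $x\in C_U=\{0\}$. Therefore
$J_kJ_j=U(g')$ with $\iota(g')=c$. This is (c).

We have $\Ad(g')^{-1}=\tau_{h_j}\tau_{h_k}^{-1}$, so that
$\tau_{h_j}(h_k)=\Ad(g')^{-1}h_k\in\g$. Further,
$J_j=U(g')^{-1}J_k=J_kU(g')$, and $J_k$ commutes with $U(\exp\R h_k)$. Hence
\[J_jU(\exp th_k)J_j=U(g')^{-1}U(\exp th_k)U(g')=U(\exp t\tau_{h_j}(h_k)).\]
By \eqref{eq:gZ}, the subalgebra $\g(\sV_j)$ contains every $h_k$, so it equals
$\g$. This proves (b), and also $\g=\g_\Z(h_j)$.

\smallskip\noindent\textbf{Part 2: The eigenvalues.}
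Let $h=h_j$ and fix an irrational $s\in(\frac12,1)$. Apply
Proposition~\ref{prop:limit} with
\[\phi=\phi_0,\qquad\phi'=E(s\pi h)\phi_0,\qquad c=\exp(is\pi h).\]
Then $\exp(2ix)=c^*c=\exp(2\pi ish)$, so $e^{2\pi is\ad h}$ fixes $x$. As
$\g=\g_\Z(h)$ and $s$ is irrational, $[h,x]=0$. Thus
$\Ad(g)=e^{i\ad(s\pi h-x)}$ fixes $h$ and $x$. It follows that $Z$ commutes
with the joint spectral measure of $i\partial U(h)$ and $i\partial U(x)$.

Let $Q$ be the joint spectral projection of a bounded set. The bounded
operators $E(x)Q$ and $ZE(s\pi h)Q$ agree on $\sK$, hence on $\cH$. So
$E(x-s\pi h)Q=ZQ$ is a contraction for every such $Q$. This means that
$x-s\pi h\in C_U=\{0\}$. Therefore $s\pi h=x\in\overline\Lambda$, and the
eigenvalues of $\ad h$ are integers of modulus at most $1/s<2$. This is (a).
\end{proof}

\begin{cor}\label{cor:DG}
Let $U$ have discrete kernel, and let $\sV_1,\sV_2$ be standard subspaces with
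generators $h_1,h_2\in\g$. If $\sV_1\cap\sV_2$ and $\overline{\sV_1+\sV_2}$ are
standard, then the Dolan--Grady relations \eqref{eq:DG} hold.
\end{cor}

\begin{proof}
Condition (C) holds because $\sV_1'\cap\sV_2'=(\sV_1+\sV_2)'$.
\end{proof}

By the Kostant--Vinberg Theorem \cite{Vi80}, a simple Lie algebra with a
non-zero pointed invariant closed convex cone is hermitian. So (P) holds in all
non-trivial representations of non-hermitian simple groups.

\begin{cor}
Suppose that $\g$ is simple, $C_U=\{0\}$, and $\sV$ has the generator $h\ne0$.
If $\sV\cap U(g)\sV$ is cyclic for all $g$ in some subset of $G$ of positive
Haar measure, then $h$ is an Euler element.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:global}, the analytic map
$g\mapsto((\ad h)^3-\ad h)\Ad(g)h$ vanishes on that subset, hence on $G$. The
claim follows because $\Ad(G)h$ spans $\g$.
\end{proof}

\begin{ex}(Two wedges determine the temperature)
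Let $U$ be a non-trivial unitary representation of $\mathrm{SO}_{1,d}(\R)_e$,
$d\ge3$. Let $b_1,b_2$ be non-commuting boost generators, normalized to be
Euler elements. Suppose that $\Delta_{\sV_j}=e^{i\beta_j\partial U(b_j)}$ with
$\beta_j>0$, and that $\sV_1\cap\sV_2$ is cyclic. Then $b_j$ and
$\beta_jb_j/2\pi$ are both Euler elements of $\fl$, so $\beta_1=\beta_2=2\pi$.
In \cite{BB99,MN24} this value is derived from a covariant net on de Sitter space.
\end{ex}

\subsection{Families of von Neumann algebras}

\begin{thm}
Let $U$ have discrete kernel. Let $\cM_j\subseteq B(\cH)$, $j\in I$, be von
Neumann algebras, and let $\Omega$ be cyclic for $\bigcap_j\cM_j$ and
separating for $\bigvee_j\cM_j$. If
$\Delta_{\cM_j,\Omega}=e^{2\pi i\,\partial U(h_j)}$ with $h_j\in\g$, then
{\rm(a)--(c)} of {\rm Theorem~\ref{thm:global}} hold for
$J_j=J_{\cM_j,\Omega}$. Under {\rm(P)}, it suffices that $\Omega$ be cyclic for
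$\bigcap_j\cM_j$ and separating for each $\cM_j$.
\end{thm}

\begin{proof}
The subspace $\sV_j=\overline{(\cM_j)_{\rm sa}\Omega}$ is standard and has the
modular objects of $(\cM_j,\Omega)$. The intersection $\bigcap_j\sV_j$ contains
$(\bigcap_j\cM_j)_{\rm sa}\Omega$, and $\bigcap_j\sV_j'$ contains
$(\bigcap_j\cM_j')_{\rm sa}\Omega$. So Theorem~\ref{thm:global} applies.
\end{proof}

In contrast to \cite[\S3.2]{MN24}, we do not assume that $\Omega$ is fixed by $U(G)$.

\section{Pairwise regularity}\label{sec:pair}

In this section the positive cone is arbitrary. We first show that eigenvalues
of modulus at least $2$ force a spectral condition. We then apply this
condition to $g$ and $g^{-1}$, where it holds with opposite signs to first order.

\subsection{Top components are positive}

\begin{prop}\label{prop:top}
Suppose that $\g=\g_\Z(h)$ and that the largest eigenvalue $k$ of $\ad h$ is at
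least $2$. Let $v\in\g$ and $X=i\partial U(p_k(v))$. If $\xi\in\cD(E(v))$ lies
in $\cD(E(\pi h))$ or in $\cD(E(-\pi h))$, then $1_{(0,\infty)}(X)\xi=0$.
\end{prop}

\begin{proof}
Put $w=p_k(v)$. For large $\lambda=e^t$, let
\[v_\lambda=\lambda^{-k}e^{t\ad h}v=w+\sum_{j<k}\lambda^{j-k}p_j(v),\qquad
\xi_\lambda=U(\exp th)\xi.\]
All constants below are positive and independent of $\lambda$. By \eqref{eq:max},
\begin{equation}\label{eq:bd}
\|E(\sigma v_\lambda)\xi_\lambda\|=\|E(\sigma\lambda^{-k}v)\xi\|\le C
\quad\text{for}\quad0\le\sigma\le\lambda^k.
\end{equation}
Fix $\psi\in\cA$ and put $\Phi_\lambda(\rho)=\la\psi,U(\exp\rho w)\xi_\lambda\ra$
for $\rho\in\R$.

\smallskip\noindent\textbf{Step 1: Analytic continuation.}
We claim that, for some $c\in(0,1)$, the functions $\Phi_\lambda$ extend
holomorphically, with a uniform bound, to
\[D_\lambda=\Big\{\zeta=\rho+i\sigma:|\rho|\le\lambda^2,\
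0\le\sigma\le\frac{c\lambda^2}{\lambda+|\rho|}\Big\}.\]
Put $r(\zeta)=\exp(\rho w)\exp(i\sigma v_\lambda)$ and
$q(\zeta)=\exp(\zeta w)r(\zeta)^{-1}$ in $G_\C$. Then $q(\rho)=e$, and
\[(\partial_\sigma q)q^{-1}=-ie^{\zeta\ad w}(v_\lambda-w)
=-i\sum_{j<k}\sum_{n\ge0}\lambda^{j-k}\frac{\zeta^n}{n!}(\ad w)^np_j(v).\]
The terms with $n=0$ are $O(\lambda^{-1})$. A non-zero term with $n\ge1$ has
$j+nk\le k$, so that $\lambda^{j-k}|\zeta|^n\le(|\zeta|/\lambda^2)^n$. On
$D_\lambda$ we have $|\zeta|\le\lambda+|\rho|\le2\lambda^2$. The finite sum is
therefore $O((\lambda+|\rho|)/\lambda^2)$. Integrating in $\sigma$, we see that
$q(\zeta)$ is small on all of $D_\lambda$ if $c$ is small enough.

Now put $\eta(\zeta)=U(\exp\rho w)E(\sigma v_\lambda)\xi_\lambda$ and
$\Phi_\lambda(\zeta):=\la U(q(\zeta)^*)\psi,\eta(\zeta)\ra$. This extension is
uniformly bounded by \eqref{eq:bd}. For $\zeta$ near
$\zeta_0=\rho_0+i\sigma_0$ in $D_\lambda$, the element
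\[p=r(\zeta)r(\zeta_0)^{-1}
=\exp((\rho-\rho_0)w)\exp\big(i(\sigma-\sigma_0)e^{\rho_0\ad w}v_\lambda\big)\]
is small, and $\eta(\zeta)=U(p)\eta(\zeta_0)$. By Proposition~\ref{prop:local},
\[\Phi_\lambda(\zeta)=\big\la U\big((\exp(\zeta w)r(\zeta_0)^{-1})^*\big)\psi,\eta(\zeta_0)\big\ra,\]
which is holomorphic in $\zeta$.

\smallskip\noindent\textbf{Step 2: Spectral cut-off functions.}
We use a construction of Ingham type (cf.\ \cite{In34}). Let
$\eps_n=1/(n\log^2n)$ for $n\ge2$. For $a\ge0$, put
\[f_a(\zeta)=e^{ia\zeta}\prod_{n\ge2}(1-i\eps_n\zeta)^{-1},\qquad\Im\zeta\ge0.\]
We have $|1-i\eps_n\zeta|\ge\max(1,\eps_n|\rho|)$. Counting the $n$ with
$\eps_n|\rho|\ge2$ gives
\begin{equation}\label{eq:ker}
|f_a(\rho+i\sigma)|\le Ce^{-a\sigma-2\delta\omega(\rho)},\qquad
\omega(\rho):=\frac{|\rho|}{\log^2(e^2+|\rho|)}.
\end{equation}
On $\R$, $f_0$ is the characteristic function of $\sum_n\eps_nY_n$, where the
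$Y_n$ are independent standard exponential variables. This sum lies in each
interval $(0,\eps)$ with positive probability. So the continuous functions
$\chi_a(s):=\int f_a(\rho)e^{-i\rho s}\,d\rho=\chi_0(s-a)$, for rational $a>0$,
have no common zero in $(0,\infty)$. It suffices to prove that
$\chi_a(X)\xi=0$ for $a>0$.

\smallskip\noindent\textbf{Step 3: Vanishing.}
Since $U(\exp\rho w)=e^{-i\rho X}$, we have
\[F(t):=\la\psi,\chi_a(X)U(\exp th)\xi\ra=\int_\R f_a(\rho)\Phi_\lambda(\rho)\,d\rho.\]
Replace $[-\lambda^2,\lambda^2]$ by the rest of $\partial D_\lambda$. At each
point of the new contour, either $|\rho|\ge\lambda\log\lambda$ or
$\sigma\ge c\lambda/(1+\log\lambda)$. In both cases
$a\sigma+\delta\omega(\rho)\ge c'\lambda/\log\lambda$. The integral of
$e^{-\delta\omega(\rho)}$ over the contour is uniformly bounded, because the
upper boundary has slope at most $c$ and the vertical sides have length at most
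$c$. So \eqref{eq:ker} yields
\[|F(t)|\le C\exp(-c'e^t/t)\quad\text{for large }t.\]
The function $F$ extends boundedly and holomorphically to $\cS_\pi$ or to
$-\cS_\pi$. As $\int_1^\infty dt/t=\infty$, \eqref{eq:jensen} implies $F=0$.
Since $\cA$ is dense, $\chi_a(X)\xi=0$.
\end{proof}

\subsection{The Pairwise Euler Element Theorem}

For a standard subspace $\sV$, the set
$R(\sV)=\{g\in G:\sV\cap U(g)\sV\text{ is cyclic}\}$ is invariant under
inversion. Its \textit{tangent cone} $\cT(\sV)\subseteq\g$ is the set of all
limits of sequences $x_n/t_n$ with $\exp x_n\in R(\sV)$ and $0<t_n\to0$.

\begin{thm}\label{thm:pair}{\rm(Pairwise Euler Element Theorem)}
Let $(U,\cH)$ be a unitary representation, with discrete kernel, of a connected
finite-dimensional Lie group $G$. Let $\sV$ be a standard subspace with
generator $h\in\g$. Then:
\begin{itemize}
\item[\rm(a)] $\cT(\sV)\subseteq\g(\sV)\subseteq\g_\Z(h)$.
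\item[\rm(b)] If $k$ is the largest or the smallest integral eigenvalue of
$\ad h$, and $|k|\ge2$, then $p_k$ vanishes on $\cT(\sV)$.
\end{itemize}
In particular, if $\cT(\sV)$ spans $\g$, then $h$ is an Euler element or
central, and \eqref{eq:J} holds.
\end{thm}

\begin{proof}
\textbf{Part 1: Proof of (a).} Write $J=J_\sV$. Let $g=\exp y\in R(\sV)$, with
$y$ so close to $0$ that $q_z=\exp(e^{z\ad h}y)$ is small for $|z|<4$. For
$\xi\in\sV\cap U(g)^{-1}\sV$ and $\psi\in\cA$, the identity
\[\la\psi,e^{z\partial U(h)}U(g)\xi\ra=\la U(q_z^*)\psi,e^{z\partial U(h)}\xi\ra\]
holds for $z\in(-4,4)$. By analytic continuation it holds for $z=\pi i$. With
$q=\exp\tau_h(y)$, this gives $\la\psi,JU(g)\xi\ra=\la U(q^*)\psi,J\xi\ra$. The
vectors $J\xi$ are total, so the closed operator $U(q^*)$ agrees with
$(JU(g)J)^*$ on $\cA$. Hence $U(q)=JU(g)J$ is unitary. Writing
$q=g'\exp(ix')$, we get $E(x')=\1$, so $x'=0$. Thus
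\begin{equation}\label{eq:near}
y\in\g_\Z(h)\quad\text{and}\quad JU(\exp y)J=U(\exp\tau_h(y)).
\end{equation}
Now let $x=\lim x_n/t_n\in\cT(\sV)$. Then \eqref{eq:near} holds for $y=x_n$
with $n$ large, hence also for $y=\lfloor t/t_n\rfloor x_n$, $t\in\R$. Passing
to the limit gives $x\in\g(\sV)$.

\smallskip\noindent\textbf{Part 2: Proof of (b).} Keep $x$ and $x_n$ as above.
The cyclic subspace $\sV\cap U(\exp(\pm x_n))\sV$ lies in
$\cD(E(\pi h))\cap\cD(E(\pi e^{\pm\ad x_n}h))$. We apply
Proposition~\ref{prop:top} to the Lie algebra $\g_\Z(h)$, with $-h$ in place of
$h$ if $k<0$. It shows that $p_k(e^{\pm\ad x_n}h)\in C_U$ for large $n$. Since
$p_k(h)=0$, division by $t_n$ and passage to the limit give
$\mp k\,p_k(x)\in C_U$. So $p_k(x)\in C_U\cap-C_U=\{0\}$.
\end{proof}

\begin{rem}
The cone $\cT(\sV)$ spans $\g$ whenever $R(\sV)$ has positive upper density at
$e$. If $h$ is neither an Euler element nor central, the theorem confines
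$\cT(\sV)$ to a proper subspace of $\g$ that depends only on $h$. So one
tangent direction outside this subspace already excludes $h$.
\end{rem}

\section{Counterexamples of positive energy}\label{sec:sharp}

We show that the hypothesis ``(P) or (C)'' cannot be dropped from
Theorem~\ref{thm:global}, and that ``spans'' cannot be weakened to
``generates'' in Theorem~\ref{thm:pair}.

\begin{thm}\label{thm:sharp}{\rm(Necessity of the cone condition)}
For a non-trivial irreducible unitary representation $U$ of a connected simple
Lie group $G$, the following are equivalent:
\begin{itemize}
\item[\rm(a)] $C_U=\{0\}$.
\item[\rm(b)] Whenever two standard subspaces have a cyclic intersection and
generators $h_1,h_2$ that generate $\g$, the element $h_1$ is an Euler element.
\end{itemize}
If {\rm(a)} fails, there is such a pair for which $\ad h_1$ has an irrational eigenvalue.
\end{thm}

\begin{proof}
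Theorem~\ref{thm:global} gives (a) $\Rightarrow$ (b). Suppose that
$C_U\ne\{0\}$. Then $C_U$ is pointed and generating, so $\g$ is hermitian and
$\g_\C$ is simple. We use two known results. By Moore's Theorem \cite{Mo80}, a
vector fixed by $\exp\R y$, for an $\ad$-nilpotent $y\ne0$, is fixed by $G$,
hence is $0$. By \cite{Io76}, every non-zero element of a complex simple Lie
algebra belongs to a generating pair.

First we show that $\|E(x)\|<1$ for $x$ in the interior $C_U^\circ$. Averaging
over a maximal compact subgroup of $\Ad(G)$ gives a $z\in C_U^\circ$ spanning
the center of its Lie algebra. The element $\exp(Tz)$ is central in $G$ for
some $T>0$. By Schur's Lemma, the spectrum of $-i\partial U(z)\ge0$ is a
discrete set. For each $y\in C_U$, the form $-i\partial U(y)\ge0$ is dominated
on smooth vectors by a multiple of $-i\partial U(z)$. So $\ker\partial U(z)$ is
fixed by $\exp C_U$, hence by $G$, and is trivial. Thus $-i\partial U(z)$ has a
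positive lower bound. So does $-i\partial U(x)$, because $x-\eps z\in C_U$ for
some $\eps>0$.

Let $h$ be the neutral element of an $\mathfrak{sl}_2(\R)$-triple in $\g$. Then
$\g=\g_\Z(h)$, and the largest eigenvalue $k$ is at least $2$. Choose
$c\in C_U^\circ$ such that $p_k(c)\ne0$ and $h,c$ generate $\g$. Both
conditions define non-empty Zariski open sets. Put $v=-h-c$, and scale $c$ down
so that $\ad v$ has an eigenvalue outside $i\R$.

For $x=\sqrt2\,h$ and for $x=v$, the operator $P$ of Lemma~\ref{lem:P} is
injective by Moore's Theorem. By the Stone--von Neumann Theorem, applied to
$U(\exp tx)$ and $P^{is}$, the group $U(\exp tx)$ is a multiple of a
translation group on $L^2(\R)$. So it commutes with a conjugation. Hence there
are standard subspaces $\sL_1$ and $\sL_2$ with the generators $\sqrt2\,h$ and $v$.

\textit{The sum $\sL_1+\sL_2$ is closed.} For small $\eps>0$, we have
\[q:=\exp(-i\eps h)\exp(-i\eps v)=g\exp(ix)\quad\text{with}\quad
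x=\eps c+O(\eps^2)\in C_U^\circ.\]
So $\|U(q)\|<1$, and $U(q)E(\eps v)\subseteq E(-\eps h)$. For $\xi_j\in\sL_j$,
\eqref{eq:V} and \eqref{eq:max} yield
\[|\la\xi_1,\xi_2\ra|=|\la E(\eps h)\xi_1,U(q)E(\eps v)\xi_2\ra|
\le\|U(q)\|\,\|\xi_1\|\|\xi_2\|,\]
which implies closedness.

\textit{The sum is separating.} It suffices to show that
$(\sL_1+i\sL_1)\cap(\sL_2+i\sL_2)=\{0\}$. A vector $\xi$ in this intersection
lies in $\cD(E(\pi h))\cap\cD(E(v))$. We have
$p_k(c)=\lim_{t\to\infty}e^{-kt}e^{t\ad h}c\in C_U$, so that
$i\partial U(p_k(v))=-i\partial U(p_k(c))\ge0$. By Proposition~\ref{prop:top},
$\xi$ is fixed by $\exp(\R p_k(c))$. Moore's Theorem gives $\xi=0$.

Therefore $\sL_1'\cap\sL_2'=(\sL_1+\sL_2)'$ is cyclic. The generators of
$\sL_1'$ and $\sL_2'$ are $h_1=-\sqrt2\,h$ and $h_2=h+c$, and they generate $\g$.
\end{proof}

For nearby translates of one subspace, \eqref{eq:near} excludes non-integral
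eigenvalues on $\fl$. The eigenvalues $2$ and $3$ can still occur.

\begin{ex}\label{ex:engel}
Let $\g$ have the basis $h,p,x_1,x_2,x_3$, with the non-zero brackets
\[[h,p]=p,\qquad[h,x_j]=jx_j,\qquad[p,x_1]=x_2,\qquad[p,x_2]=x_3.\]
The simply connected group $G$ acts on $L^2(\R^2,d\theta\,du)$ by measure
preserving flows and multiplication operators, with
\[\partial U(h)=\partial_\theta,\quad\partial U(p)=e^\theta\partial_u,\quad
\partial U(x_1)=\tfrac i2e^\theta u^2,\quad\partial U(x_2)=ie^{2\theta}u,\quad
\partial U(x_3)=ie^{3\theta}.\]
The kernel is discrete, and the conjugation
$(Jf)(\theta,u)=\overline{f(\theta,-u)}$ implements $\tau_h$. Let $\sV$ be the
standard subspace with generator $h$ and conjugation $J$.

Let $y\in\g_1(h)=\R p+\R x_1$, and let $P_\pm$ be the positive and negative
parts of $-i\partial U(y)$. They commute with $J$, and conjugation by
$U(\exp th)$ multiplies them by $e^t$. For $\xi\in\sV$, the orbit map of
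$e^{iP_\pm}\xi$ extends to $\overline{\cS_\pi}$ by
$z\mapsto\exp(ie^zP_\pm)e^{z\partial U(h)}\xi$. Its value at $\pi i$ is
$Je^{iP_\pm}\xi$. So $e^{iP_\pm}\sV\subseteq\sV$, as in the converse of
Borchers' Theorem in \cite{BGL02}. It follows that
\[e^{iP_+}\sV=U(\exp y)e^{iP_-}\sV\subseteq\sV\cap U(\exp y)\sV.\]
Hence $\cT(\sV)$ contains $\R h+\g_1(h)$, which generates $\g$. Nevertheless
$h$ is not an Euler element.

Since $x_1\in C_U$, we also have $U(\exp tx_1)\sV\subseteq\sV$ for $t\ge0$. For
$t_1,t_2\ge0$, $y=sp+rx_1$ and
\[g=\exp(t_1x_1)\exp(y)\exp(-t_2x_1)\exp(th),\]
the space $\sV\cap U(g)\sV$ therefore contains
$U(\exp t_1x_1)(\sV\cap U(\exp y)\sV)$, and is cyclic. We can write
$g=\exp(w)\exp(sp)\exp(th)$ with
\[w=t_1x_1+r\big(x_1+\tfrac s2x_2+\tfrac{s^2}6x_3\big)-t_2\big(x_1+sx_2+\tfrac{s^2}2x_3\big).\]
For $s\ne0$, the three vectors in this sum are linearly independent. So the
elements $g$ with $s\ne0$ and $t_1,t_2>0$ form an open subset of $R(\sV)$ that
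accumulates at $e$. For each of them $p_3(\Ad(g)h)=\frac12t_2s^2x_3\ne0$, so
that \eqref{eq:DG} fails for $\sV$ and $U(g)\sV$.
\end{ex}

\section{Outlook}

When $C_U\ne\{0\}$, we have not classified the pairs of standard subspaces with
cyclic intersection. In that case the geodesics in Lemma~\ref{lem:straight} may
escape to infinity in directions of $C_U$. A classification would have to
account for both types of examples in Section~\ref{sec:sharp}.

All our hypotheses weaken the regularity assumption. The converse problem of
deriving \eqref{eq:reg} for Euler elements \cite[Conj.~6.1]{BN25} is a separate
question and is not treated here.

\appendix
\section{Analytic vectors of uniform radius}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Let $\cA_r$ be the space of all $\psi\in\cH$ for which $x\mapsto U(\exp x)\psi$
extends holomorphically to the ball of radius $r$ in $\g_\C$. Let $L\le0$ be the
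closure of $\sum_j\mathtt dU(e_j)^2$, where $(e_j)$ is a basis of $\g$ and
$\mathtt dU$ is the derived representation on smooth vectors. By Nelson's
Theorem \cite{Nel59}, $L$ is selfadjoint and its analytic vectors are analytic
for $U$. So the operators $\mathtt dU(x)^ne^L$ are everywhere defined and
closable, hence bounded. The sets
\[\{\eta\in\cH:\|\mathtt dU(x)^ne^L\eta\|\le m^{n+1}n!\ \text{ for all }n\ge0,\
x\in\g_\C,\ \|x\|\le1\},\qquad m\in\mathbb N,\]
are closed, convex and symmetric, and they cover $\cH$. By Baire's Theorem, one
of them is a $0$-neighborhood. So $\cA_r\supseteq e^L\cH$ is dense for some
$r>0$. We take $r$ so small that $\exp$ is biholomorphic on the $r$-ball, and
put $\cA=\cA_{r/2}$. Then $U(g)\cA_r\subseteq\cA$ for $g$ near $e$.

(a) For $\psi\in\cA$, let $q\mapsto\psi(q)$ be the holomorphic extension of its
orbit map. By the Identity Theorem, $\psi(gq)=U(g)\psi(q)$ for small $g\in G$
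and small $q$. For small $x\in\g$, the map $z\mapsto\psi(\exp(zx)q)$, $|z|<3$,
therefore extends $t\mapsto U(\exp tx)\psi(q)$ holomorphically. Hence
$\psi(q)\in\cD(E(\pm2x))$ and $E(x)\psi(q)=\psi(\exp(ix)q)$. So
$U(p)\psi(q)=\psi(pq)$ for small $p,q$, which implies (a).

(b) Suppose that $\la E(x)\psi,\xi\ra=\la\psi,\eta\ra$ for all $\psi\in\cA$.
For $\psi=U(\exp tx)\psi_0$ with $\psi_0\in\cA_r$, this holds for $t$ near $0$.
Both sides are analytic in $t\in\R$, because $\psi_0\in\cD(E(\pm2x))$. So it
holds for all $t$. These vectors span a dense $U(\exp\R x)$-invariant subspace
of $\cD(E(x))$. Such a subspace is a core, since its closure in the graph norm
contains $f(i\partial U(x))\cH$ for all $f\in C_c^\infty(\R)$. Hence
$\xi\in\cD(E(x))$ and $E(x)\xi=\eta$. This proves (b).

(c) Multiplying $p$ on the left by a small element of $G$, we may assume that
$pq=\exp(ix)$. For $\xi\in\cD(U(p)U(q))$ and $\psi\in\cA$,
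\[\la\psi,U(p)U(q)\xi\ra=\la U(q^*)U(p^*)\psi,\xi\ra=\la E(x)\psi,\xi\ra.\]
By (b), $\xi\in\cD(E(x))$ and $E(x)\xi=U(p)U(q)\xi$.
\end{proof}

\end{document}
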